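\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\ejo}{(e^{j\omega})}
\newcommand{\ejT}{(e^{j\omega T})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Time-Domain Proof of the Compressed Sampling Theorem
for Shift-Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal built from the shifts of $m$ generators with period $T$
is ordinarily sampled at rate $m/T$. Eldar showed that if only $k$
of the generators are active, then $p\geq 2k$ suitable analog
filters, each sampled at rate $1/T$, suffice even when the active
set is unknown. Her main theorem gives these filters explicitly,
and its proof evaluates three aliasing sums. In this paper we prove
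the theorem from a single interchange of a series and an inner
product. The series is the time-domain formula for the filters, the
interchange identifies their samples, and taking the input to be a
generator gives biorthogonality. No aliasing formula is used, and
no Fourier-domain relation between samples and coefficients is
needed beforehand. For stable mixing filters the argument applies
to every finite-energy input, whether or not it obeys the signal
model. We also prove the recovery step directly, so that the whole
sampling scheme is derived from first principles.
\end{abstract}

\section{Introduction}

The rate at which an analog signal must be sampled depends on what
is known about it in advance. A widely used prior is that the
signal lies in a shift-invariant (SI) space, spanned by the shifts
of $m$ generators with period $T$ \cite{U00,DDR94}. Bandlimited
functions, splines and multiband signals all have this form. Such a
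signal can be acquired by $m$ filters whose outputs are sampled
every $T$ seconds.

If only $k$ unknown generators are active, then the signal belongs
to a union of subspaces in the sense of Lu and Do \cite{LD08}.
Eldar \cite{E09} brought compressed sensing (CS) \cite{D06,CRT06}
to bear on this model. She begins with a hybrid system that samples
at rate $m/T$, extracts the expansion coefficients digitally, and
compresses them with a $p\times m$ CS matrix. Her main result
\cite[Theorem~2]{E09} states that $p$ analog filters produce the
same measurements directly, at rate $p/T$. It expresses these
filters, in time and in frequency, through functions biorthogonal
to the generators. The signal is then recovered by the
continuous-to-finite (CTF) reduction of Mishali and Eldar
\cite{ME08}.

The proof in \cite{E09} works in the Fourier domain. A first
aliasing sum relates the samples of an SI signal to its
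coefficients. A second, combined with a Fourier criterion,
establishes biorthogonality. A third computes the response of the
$p$ filters to the generators, and an inverse transform then gives
the time-domain formulas. The result is restated in
\cite[Theorem~3.1]{ME11}. Vaidyanathan \cite{Va,V12} revisited this
kind of sampling through digital filter bank theory, stressing its
simplicity, and his work is the closest to ours in
spirit.\footnote{We had access only to the abstracts of
\cite{Va,V12}. Our step-by-step comparison is therefore with
\cite{E09}, and we claim no priority for the filter bank
viewpoint.}

Our proof rests on one fact: combining delayed samples is the same
as sampling with the corresponding combination of delayed filters.
This fact is not new. It is the analog counterpart of the noble
identity of multirate processing \cite{V93}, a relative of the
interpolation identity of \cite{EO00}, and the time-domain form of
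the rule that periodic factors come out of a bracket product
\cite{DDR94}. Obtaining dual functions by inverting a
cross-correlation is also classical \cite{UA94,A96}, and
convolution descriptions of SI sampling appear in
\cite{GHP19,VS20}. What we observe is that the short time-domain
proof of this one fact already contains every assertion of Eldar's
theorem, so that all three aliasing sums and the Fourier criterion
can be dropped.

Section~\ref{sec:back} proves the identity just described.
Section~\ref{sec:union} introduces the signal model and the hybrid
system, and Section~\ref{sec:imv} treats the discrete recovery
problem. The main theorem is proved in Section~\ref{sec:main},
independently of Section~\ref{sec:imv}. Two examples follow in
Section~\ref{sec:ex}.

\section{Background: Sampling and Digital Filtering}
\label{sec:back}

We write $\inner{g}{x}=\int g^*(t)x(t)\,dt$ and
$\hat g(\omega)=\int g(t)e^{-j\omega t}dt$. A star denotes
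entrywise conjugation, without transposition. For a column
$\mb g(t)$ of functions $g_i\in L_2$, the samples of an input
$x\in L_2$ form the column $\mb c_{\mb g}[n]$ with entries
\begin{equation}
\inner{g_i(t-nT)}{x(t)}.
\end{equation}
These are the outputs of the filters $g_i^*(-t)$ at time $nT$.

A digital filter with matrix impulse response $\mb B[n]$ maps
$\mb c[n]$ to $\sum_q\mb B[q]\mb c[n-q]$. Its frequency response is
the discrete-time Fourier transform (DTFT)
$\mb B\ejo=\sum_q\mb B[q]e^{-j\omega q}$. We call the filter
\emph{stable} if this response is essentially bounded. On
square-summable inputs the convolution then converges absolutely,
and multiplies the DTFT by $\mb B\ejo$.

To avoid decay assumptions on the filters, we sum series over $\ZZ$
in the Ces\`aro sense,
\[
\sum_q u_q=\lim_{N\to\infty}\sum_{|q|<N}(1-|q|/N)\,u_q,
\]
which agrees with the ordinary sum whenever the latter exists. We
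use the textbook theorem of Fej\'er and Lebesgue \cite[Ch.~I]{K04}:
the Ces\`aro means of the Fourier series of a bounded function are
uniformly bounded and converge to it almost everywhere (a.e.).

\begin{proposition}
\label{prop:move}
Let $\mb g$ be a column of $L_2$ functions, let $\mb B$ be stable,
and define $\mb f$ by
$\hat{\mb f}(\omega)=\mb B^*\ejT\hat{\mb g}(\omega)$. Then
\begin{equation}
\label{eq:series}
\mb f(t)=\sum_{q\in\ZZ}\mb B^*[q]\,\mb g(t+qT)\quad\text{in }L_2,
\end{equation}
and, for every input $x\in L_2$,
\begin{equation}
\label{eq:move}
\mb c_{\mb f}[n]=\sum_{q\in\ZZ}\mb B[q]\,\mb c_{\mb g}[n-q].
\end{equation}
\end{proposition}

\begin{IEEEproof}
The $N$th Ces\`aro mean of (\ref{eq:series}) has Fourier transform
$\mb B_N^*\ejT\hat{\mb g}(\omega)$, where $\mb B_N$ is the $N$th
Ces\`aro mean of the Fourier series of $\mb B$. By dominated
convergence this tends to $\hat{\mb f}$ in $L_2$, proving
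(\ref{eq:series}). Delaying (\ref{eq:series}) by $nT$ and taking
the inner product with $x$ gives (\ref{eq:move}).
\end{IEEEproof}

\section{Sparse Unions of SI Subspaces}
\label{sec:union}

Let $\A$ be the space of signals
\begin{equation}
\label{eq:model}
x(t)=\sum_{\ell=1}^m\sum_{n\in\ZZ}d_\ell[n]\,a_\ell(t-nT)
\end{equation}
with square-summable coefficients, which we collect in a column
$\mb d[n]$. The shifts of the generators $a_\ell\in L_2$ are
assumed to form a Riesz basis of $\A$, so that
$\alpha\|\mb d\|^2\leq\|x\|^2\leq\beta\|\mb d\|^2$ for some
$\alpha,\beta>0$. The signal is \emph{$k$-sparse} if at most $k$ of
the sequences $d_\ell$ are nonzero.

Fix sampling functions $h_1,\ldots,h_m\in L_2$, and let
$\mb M_{HA}\ejo$ be the DTFT of the matrix sequence
\begin{equation}
\label{eq:R}
R_{i\ell}[n]=\inner{h_i(t-nT)}{a_\ell(t)}.
\end{equation}
Thus \emph{the $\ell$th column of $\mb M_{HA}$ is the DTFT of
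$\mb c_{\mb h}$ for the input $a_\ell$}.\footnote{This is the
matrix $\mb M_{HA}$ of \cite{E09}, whose entries are described
there both in this way and as aliasing sums. To pass from one form
to the other, apply Parseval's formula to (\ref{eq:R}) and cut the
frequency axis into intervals of length $2\pi/T$. We never use the
second form.} The DTFT exists because the samples of a generator
with any $g\in L_2$ have energy at most $\beta\|g\|^2$, which is
the adjoint form of the upper Riesz bound. As in \cite{E09}, we
assume that $\mb M_{HA}^{-1}$ exists a.e.\ and is stable.

Given a $p\times m$ matrix $\mb A$ and a $p\times p$ digital filter
$\mb W$, the hybrid system of \cite{E09} is the cascade
\begin{equation}
\label{eq:hybrid}
x(t)\longrightarrow
\boxed{\text{sample with }\mb h}\longrightarrow
\boxed{\mb M_{HA}^{-1}\ejo}\longrightarrow
\boxed{\mb W\ejo\mb A}\longrightarrow\mb y[n].
\end{equation}
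It outputs $p$ sequences, but its first block runs at the full rate
$m/T$.

\section{Infinitely Many Measurement Vectors}
\label{sec:imv}

Recovery will amount to solving $\mb z[n]=\mb A\mb d[n]$ for all
$n$. Mishali and Eldar \cite{ME08} reduced this to one finite
problem. We prove their result in the form used in \cite{E09},
starting from the standard uniqueness argument of \cite{DE03}. The
explicit formula (\ref{eq:rec}), in which $\dagger$ denotes the
pseudo-inverse, replaces the rank computations of \cite{ME08}. The
index $n$ may range over any set.

\begin{theorem}
\label{thm:ctf}
Suppose that every set of at most $2k$ columns of $\mb A$ is
linearly independent. Let $\mb z[n]=\mb A\mb d[n]$, where the union
$S$ of the supports of the vectors $\mb d[n]$ has at most $k$
elements, and let $\mb V$ be a matrix whose range is the span of
the $\mb z[n]$. Then $\mb V=\mb A\mb U$ has exactly one solution
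with $k$-sparse columns. Its nonzero rows are precisely those in
$S$, and
\begin{equation}
\label{eq:rec}
\mb d[n]=\mb U\mb V^\dagger\mb z[n].
\end{equation}
\end{theorem}

\begin{IEEEproof}
Two $k$-sparse vectors with the same image under $\mb A$ are equal,
since their difference is a $2k$-sparse null vector. Each column of
$\mb V$ is a linear combination of the $\mb z[n]$, and so is the
image of a vector supported in $S$. Hence $\mb U$ exists, is
unique, and vanishes outside the rows in $S$. The vector
$\mb U\mb V^\dagger\mb z[n]$ is then supported in $S$ and has image
$\mb V\mb V^\dagger\mb z[n]=\mb z[n]$, so it equals $\mb d[n]$. In
particular, no row of $\mb U$ indexed by $S$ is zero.
\end{IEEEproof}

For a square-summable sequence we may take $\mb V$ to be
$\mb Q=\sum_n\mb z[n]\mb z^H[n]$, where $H$ denotes the conjugate
transpose, or any matrix with $\mb V\mb V^H=\mb Q$. Indeed,
$\mb u^H\mb Q\mb u=\sum_n|\mb u^H\mb z[n]|^2$, so the null space of
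the Hermitian matrix $\mb Q$ is the orthogonal complement of the
span of the $\mb z[n]$. Forming $\mb V$ and solving for $\mb U$ is
the CTF block.

\section{Compressed Sampling of SI Signals}
\label{sec:main}

\subsection{The Sampling Filters}

We now prove \cite[Theorem~2]{E09}. We state it for stable $\mb W$,
in which case it holds for all finite-energy inputs, and lift this
restriction in the next subsection.

\begin{theorem}
\label{thm:main}
Let $\mb y[n]$ be the output of (\ref{eq:hybrid}) with $\mb W$
stable, and define
\begin{equation}
\label{eq:vs}
\hat{\mb v}(\omega)=\big(\mb M_{HA}^{-1}\ejT\big)^*\hat{\mb h}(\omega),
\qquad
\hat{\mb s}(\omega)=\mb W^*\ejT\mb A^*\hat{\mb v}(\omega).
\end{equation}
Then:
\begin{enumerate}
\item For every $x\in L_2$, and in particular for every $k$-sparse
signal (\ref{eq:model}),
\[
y_i[n]=\inner{s_i(t-nT)}{x(t)},\qquad 1\leq i\leq p.
\]
\item The functions $v_i(t-nT)$ are biorthogonal to the functions
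$a_\ell(t-nT)$.
\item With $\psi_{i\ell}[n]$ and $w_{ir}[n]$ the impulse responses
of $\mb M_{HA}^{-1}$ and $\mb W$,
\begin{align}
v_i(t)&=\sum_{\ell=1}^m\sum_{n\in\ZZ}
\psi_{i\ell}^*[-n]\,h_\ell(t-nT),\label{eq:vt}\\
s_i(t)&=\sum_{\ell=1}^m\sum_{r=1}^p\sum_{n\in\ZZ}
w_{ir}^*[-n]\,\mb A_{r\ell}^*\,v_\ell(t-nT).\label{eq:st}
\end{align}
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Apply Proposition~\ref{prop:move} to $(\mb h,\mb M_{HA}^{-1})$ and
then to $(\mb v,\mb W\mb A)$. Equation (\ref{eq:series}), with
$q=-n$, is part~3. Equation (\ref{eq:move}) says that the second
block of (\ref{eq:hybrid}) outputs $\mb c_{\mb v}$ and the third
outputs $\mb c_{\mb s}$, which is part~1.

Now take the input $x=a_\ell$. By definition the first block
outputs the sequence with DTFT $\mb M_{HA}\mb e_\ell$, where
$\mb e_\ell$ is the $\ell$th unit vector. The second block
therefore outputs $\delta[n]\mb e_\ell$. As this output is
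$\mb c_{\mb v}$, we have
$\inner{v_i(t-nT)}{a_\ell(t)}=\delta_{i\ell}\delta[n]$, which is
part~2.
\end{IEEEproof}

The saving comes from leaving the input arbitrary. In \cite{E09}
the expansion (\ref{eq:model}) is substituted at the outset, so the
response of each filter bank to the generators has to be computed.
Here the two systems are identified before the input is specified,
and biorthogonality is a special case of that identification. For
the same reason, the two systems also agree on any finite-energy
noise or model error outside $\A$.

For $x\in\A$, inserting (\ref{eq:model}) into the inner products
and using part~2 gives $\mb c_{\mb v}=\mb d$. Hence
\begin{equation}
\label{eq:meas}
\mb y\ejo=\mb W\ejo\mb A\mb d\ejo.
\end{equation}

\subsection{Unstable Mixing Filters}

No bound on $\mb W$ is stated in \cite{E09}. For completeness we
cover every $\mb W$ that yields finite-energy sampling functions,
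by clearing a denominator. Part~2 and (\ref{eq:vt}) do not involve
$\mb W$, so only two claims remain.

\begin{proposition}
Let $\mb W\ejo$ be measurable, and suppose that the functions $s_i$
of (\ref{eq:vs}) lie in $L_2$. Then part~1 of
Theorem~\ref{thm:main} and (\ref{eq:meas}) hold for all $x\in\A$.
Whenever $\mb W$ is integrable, so that $w_{ir}[n]$ is defined,
(\ref{eq:st}) holds with ordinary convergence in the sense of
tempered distributions.
\end{proposition}

\begin{IEEEproof}
Let $\rho=1/(1+\|\mb W\|)$. The filters $\rho\mb I$ and
$\rho\mb W\mb A$ are stable, and
\[
\rho\ejT\hat{\mb s}(\omega)=(\rho\mb W\mb A)^*\ejT\hat{\mb v}(\omega).
\]
Apply Proposition~\ref{prop:move} to both sides with the input
$a_\ell$, whose samples are square-summable. Taking DTFTs and
cancelling $\rho$ gives
$\mb c_{\mb s}\ejo=\mb W\ejo\mb A\mb e_\ell$. Thus $\mb W\mb A$ has
a square-summable impulse response $\mb K[n]$, whose $\ell$th
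column consists of the samples of $a_\ell$ with $\mb s$. For the
input (\ref{eq:model}) it follows that
$\mb c_{\mb s}[n]=\sum_q\mb K[n-q]\mb d[q]$. This is $\mb y[n]$,
because the second block of (\ref{eq:hybrid}) outputs $\mb d$.

Let $\mb E_N$ be the difference between $\mb W\mb A$ and the $N$th
partial sum of its Fourier series, so that $\mb E_N\to0$ in $L_2$
over one period. For a Schwartz function $\varphi$, rapid decay
gives $\mb E_N\ejT\hat\varphi(\omega)\to0$ in $L_2$ on the whole
line. By Parseval and Cauchy--Schwarz, this norm times
$\|\hat{\mb v}\|$ bounds the inner product of $\varphi$ with the
error in the $N$th partial sum of (\ref{eq:st}).
\end{IEEEproof}

The last paragraph applies equally to (\ref{eq:vt}). Both series
therefore converge as distributions without Ces\`aro averaging.

\subsection{Recovery of the Analog Signal}

Suppose that $x$ is $k$-sparse, that $\mb W$ is invertible a.e.,
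and that $\mb A$ is as in Theorem~\ref{thm:ctf}. By
(\ref{eq:meas}), filtering the samples with $\mb W^{-1}$ gives
$\mb z[n]=\mb A\mb d[n]$. Theorem~\ref{thm:ctf} returns $\mb d$,
and (\ref{eq:model}) returns $x$. The columns of $\mb U$ can be
found by any algorithm that recovers $k$-sparse vectors from their
images under $\mb A$. Since the Vandermonde matrix
$\mb A_{i\ell}=\ell^{\,i-1}$ qualifies with $p=2k$ rows, a sampling
rate of $2k/T$ suffices for exact recovery.

Stability carries over as well. Let $\gamma>0$ be such that
$\|\mb A\mb u\|\geq\gamma\|\mb u\|$ for all $2k$-sparse $\mb u$, and
suppose that $\|\mb W^{-1}\ejo\|\leq\kappa$ a.e. Any two $k$-sparse
signals then satisfy
\[
\|x-x'\|\leq\sqrt\beta\,\|\mb d-\mb d'\|
\leq\frac{\sqrt\beta}{\gamma}\,\|\mb z-\mb z'\|
\leq\frac{\kappa\sqrt\beta}{\gamma}\,\|\mb y-\mb y'\|.
\]

\section{Examples}
\label{sec:ex}

We rederive the filters in the two examples of \cite{E09}.

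\subsection{Periodically Sparse Coefficients}

Let $T=mT'$ and $a_\ell(t)=a(t-(\ell-1)T')$. Suppose that the
shifts of $u(t)$ by multiples of $T'$ are biorthogonal to those of
$a(t)$. Theorem~\ref{thm:main} with one generator provides such a
function. For $h_\ell(t)=u(t-(\ell-1)T')$, (\ref{eq:R}) reads
$R_{i\ell}[n]=\delta[nm+i-\ell]=\delta_{i\ell}\delta[n]$. Hence
$\mb v=\mb h$, and the choice $\mb W=\mb I$ gives
\[
s_i(t)=\sum_{\ell=1}^m\mb A^*_{i\ell}\,u(t-(\ell-1)T').
\]

\subsection{Multiband Signals}

Let $\hat a_\ell$ equal $\sqrt T$ on the band
$[2\pi(\ell-1)/T,2\pi\ell/T)$ and vanish elsewhere. The shifts of
these generators are orthonormal, so we may take
$v_\ell=h_\ell=a_\ell$. For integers $\tau_1,\ldots,\tau_p$, choose
\[
\mb A_{i\ell}=e^{j2\pi(\ell-1)\tau_i/m},\qquad
\mb W(e^{j\theta})=T^{-1/2}\operatorname{diag}\big(e^{j\tau_i\theta/m}\big),
\quad 0\leq\theta<2\pi.
\]
On the $\ell$th band $\theta=\omega T-2\pi(\ell-1)$, and
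(\ref{eq:vs}) gives $\hat s_i(\omega)=e^{-j\omega\tau_iT/m}$ for
every $\ell$. Therefore $y_i[n]=x(nT+\tau_iT/m)$ for $x\in\A$,
which is the multicoset scheme of \cite{ME09}. Here $\mb W$ is
bounded but in general discontinuous, so its impulse response is
not absolutely summable. This is why Proposition~\ref{prop:move}
was stated for all bounded responses.

\section{Conclusion}

We derived the compressed sampling theorem of \cite{E09} from one
identity, obtained by taking the inner product of a series of
shifted filters with the input. The series gives the time-domain
form of the filters, a general input gives the equivalence with the
hybrid system, and a generator as input gives biorthogonality.
Sparsity enters only at the recovery stage, where all that is
needed is that the CS matrix is one-to-one on sparse vectors.

\end{document}
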